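\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mc}{\mathfrak{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof of the embedding theorem for labeled Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wu--Wu--Zhao--Zhou on the labeled Thompson group $V(G)$: it is boundedly acyclic and $5$-uniformly perfect, has no proper finite index subgroups, is of type $F_n$ exactly when $G$ is, and contains $G$ without distortion if $G$ is finitely generated. Bounded acyclicity is proved from the definition, using Bessel's inequality and no earlier vanishing theorem. The same argument covers the $\phi$-labeled Thompson groups and the twisted Brin--Thompson groups, and shows that all groups with commuting conjugates are boundedly acyclic. Type $F_n$ is read off from an action whose stabilizers are finite powers of Thompson's group $V$.
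\end{abstract}

\maketitle

\section*{Introduction}

A group $\Gamma$ is \emph{boundedly acyclic} if $\mathrm{H}^n_b(\Gamma,\R)=0$ for all $n\geq1$. The first examples were the amenable groups \cite{Jo72} and the groups of compactly supported homeomorphisms of $\R^n$ \cite{MM85}. Many recent examples go back to Monod's vanishing theorem for lamplighter groups \cite{Mo22}, whose proof uses ergodic theory and amenable actions. Campagnolo, Fournier-Facio, Lodha and Moraschini extended it to groups with commuting cyclic conjugates \cite{CFLM23}. Monod and Nariman showed how to pass from boundedly acyclic stabilizers to the whole group \cite{MN23}, and Andritsch applied their method to Thompson's group $V$ \cite{An22}.

Building on these results, Wu, Wu, Zhao and Zhou studied the labeled Thompson group $V(G)$, a construction due to Thompson \cite{Tho80}. The purpose of this paper is to give a simpler proof of their main theorem.

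\begin{thm}[{\cite[Theorem 0.1]{WWZZ}}]\label{thm:main}
The functor $G\mapsto V(G)$ from groups to groups satisfies the following, for every group $G$.
\begin{enumerate}
\item (Corollary \ref{cor:fin}) There is an injective homomorphism $\iota_G\colon G\to V(G)$, and it is a quasi-isometric embedding if $G$ is finitely generated.
\item (Theorem \ref{thm:perfect}) The only finite index subgroup of $V(G)$ is $V(G)$.
\item (Theorem \ref{thm:perfect}) Every element of $V(G)$ is a product of $5$ commutators.
\item (Corollary \ref{cor:fin}) For each $n$, the group $V(G)$ is of type $F_n$ exactly when $G$ is.
\item (Corollary \ref{cor:VG}) $V(G)$ is boundedly acyclic.
\end{enumerate}
\end{thm}

The substantial parts are (4) and (5), and we use one new argument for each.

In \cite{WWZZ}, part (4) is proved by building a labeled Stein--Farley complex and showing that its descending links are complete joins over matching complexes. We instead take a highly connected simplicial set $E$ on which $G$ acts freely and cocompactly, and let $V(G)$ act on the locally constant maps from the Cantor set to $E$. There are finitely many orbits in each dimension and every stabilizer is a finite power of $V$. So no connectivity estimate involving the labels is needed.

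Part (5) is deduced in \cite{WWZZ} from the theorems of Monod and of Monod--Nariman. The later treatment by Fournier-Facio, Wu and Zaremsky \cite{FFWZ26} has the same two inputs. We need neither. Say that a group $H$ has \emph{commuting conjugates} if every finitely generated subgroup of $H$ commutes elementwise with one of its conjugates. By evaluating a cocycle at random group elements and applying Bessel's inequality, we prove the following.

\begin{thm}[Proposition \ref{prop:cc}]\label{thm:cc}
Every group with commuting conjugates is boundedly acyclic.
\end{thm}

In degree two this is due to Fournier-Facio and Lodha \cite{FFL23}. The general statement answers, for real coefficients, a question in \cite[Section 4]{CFLM24}. Part (5) then follows from one explicit double complex, and so do the other bounded acyclicity theorems of \cite{WWZZ}.

\begin{thm}[Corollary \ref{cor:others}]
The $\phi$-labeled Thompson groups, the topological full groups of extremely proximal actions on the Cantor set, and the twisted Brin--Thompson groups are boundedly acyclic.
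\end{thm}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item Several ideas are borrowed. The action on germs and the use of points in general position come from \cite{MN23,An22,WWZZ}, and Lemma \ref{lem:germs} follows \cite[Section 6]{WWZZ}. Independent random coordinates in commuting copies of a group appear in \cite{Mo22}; our observation is that orthogonality can replace the ergodicity of the shift used there. Section \ref{sec:perfect} condenses the splitting trick of \cite[Section 2]{WWZZ}, and the quasi-retraction in Corollary \ref{cor:fin} is that of \cite[Section 1.6]{WWZZ}. Powers of a classifying space are a familiar tool for wreath products; see for example \cite{KM16}.
\item The proof of (5) uses no outside result on bounded cohomology. Parts (1)--(4) use three standard facts about the unlabeled group $V$ (Theorem \ref{thm:V}) and two general criteria for type $F_n$ (Theorems \ref{thm:crit} and \ref{thm:alonso}). All of these are also quoted, in some form, in \cite{WWZZ}, except for Brown's theorem that $V$ is of type $F_\infty$. For completeness we recall its proof in the appendix.
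\end{enumerate}
\end{remark}

\section{Labeled Thompson groups}\label{sec:def}

In this section we fix notation and record the lemma behind parts (1)--(4). Groups act on the left.

Let $\mc=\{0,1\}^\omega$ be the Cantor set. A \emph{cone} is a subset $u\mc$, where $u$ is a finite word. A \emph{chart} is an injective map $e\colon\mc\to\mc$ of the form $e(u_iw)=u_i'w$, where the cones $u_1\mc,\dots,u_m\mc$ partition $\mc$ and the $u_i'$ are finite words. Thompson's group $V$ is the group of bijective charts.

\begin{thm}\label{thm:V}
The group $V$ is infinite and simple \cite[Section 6]{CFP96}, each of its elements is a product of $3$ commutators \cite[Corollary 6.6]{GG17}, and it is of type $F_\infty$ \cite[Section 4]{Br87}.
\end{thm}

For a set $A$, let $C(\mc,A)$ be the set of locally constant maps $\mc\to A$. Such maps have finite image, and $V$ acts on them by $v\cdot f=f\circ v^{-1}$. For a group $G$, the \emph{labeled Thompson group} is
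\[
V(G)=K\rtimes V,\qquad K=C(\mc,G).
\]
(In the tree diagrams of \cite[Section 1.5]{WWZZ}, the labels of $fv$ are the values of $f$.) This is functorial in $G$. The injective homomorphism $\iota_G$ sends $g$ to the function equal to $g$ on $0\mc$ and to $1$ on $1\mc$. The group $V(G)$ acts on $\mc$ through $V$, and it acts faithfully on $\mc\times G$ by
\begin{equation}\label{eq:action}
(fv)(w,g)=\bigl(vw,\ f(vw)\,g\bigr).
\end{equation}

\begin{lemma}\label{lem:orbits}
Two maps in $C(\mc,A)$ with the same image lie in the same $V$-orbit. The stabilizer of a map with exactly $k$ values is isomorphic to $V^k$.
\end{lemma}

\begin{proof}
A nonempty clopen set is a disjoint union of $m\geq 1$ cones, and $\mc$ can also be cut into $m$ cones. So every such set is the image of a chart. Let $f,f'$ have the same image, and for each value $a$ choose charts $e_a,e'_a$ onto $f^{-1}(a)$ and $f'^{-1}(a)$. The maps $e_a'e_a^{-1}$ combine to an element of $V$ taking $f$ to $f'$. The map $v\mapsto(e_a^{-1}ve_a)_a$ is an isomorphism from the stabilizer of $f$ onto $V^k$.
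\end{proof}

\section{Finite quotients and uniform perfection of $V(G)$}\label{sec:perfect}

Parts (2) and (3) come from a single factorization.

\begin{thm}\label{thm:perfect}
Every element of $V(G)$ is a product of $5$ commutators, and $V(G)$ has no proper subgroup of finite index.
\end{thm}

\begin{proof}
Given $f\in K$, choose a clopen set $U$ such that $U$ and its complement both meet every nonempty fiber of $f$. Write $f=f'f''$, where $f'$ is $1$ outside $U$ and $f''$ is $1$ on $U$. Both factors have image $f(\mc)\cup\{1\}$. Thus every element of $K$ is a product of two functions that take the value $1$. If $f$ itself takes the value $1$, then $f,f',f''$ are conjugate under $V$ by Lemma \ref{lem:orbits}. In that case $f''=f'^{-1}f$ is a commutator, and hence so is $f$. By Theorem \ref{thm:V}, every element of $KV$ is a product of $2+3$ commutators.

Since $V$ is infinite and simple, it dies in every finite quotient of $V(G)$. If $f$ takes the value $1$, then $f,f',f''$ therefore have the same image $x$ in this quotient. So $x=x^2$, and $x=1$. Hence $K$ dies too, and the quotient is trivial.
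\end{proof}

\section{Finiteness properties of $V(G)$}\label{sec:fin}

In this section we prove parts (1) and (4). Fix $n\geq 1$. We use two standard criteria.

\begin{thm}[{\cite[Theorem 7.3.1]{Ge08}}]\label{thm:crit}
Let $\Gamma$ act on an $(n-1)$-connected CW complex by permuting its cells, with finitely many orbits in dimensions at most $n$. If the stabilizer of each cell fixes that cell pointwise and is of type $F_n$, then $\Gamma$ is of type $F_n$.
\end{thm}

\begin{thm}[{\cite[Theorem 8]{Al94}}]\label{thm:alonso}
Let $G$ and $\Gamma$ be finitely generated groups with word metrics, and let $\iota\colon G\to\Gamma$ and $\rho\colon\Gamma\to G$ be Lipschitz maps with $\rho\iota=\mathrm{id}_G$. If $\Gamma$ is of type $F_n$, then so is $G$.
\end{thm}

\begin{thm}\label{thm:fin}
If $G$ is of type $F_n$, then so is $V(G)$.
\end{thm}

\begin{proof}
Take a $K(G,1)$ with finite $n$-skeleton, and a finite simplicial complex $B$ homotopy equivalent to this skeleton. Then $B$ has an $(n-1)$-connected regular cover $E$ with deck group $G$. Ordering the vertices of $B$ turns $B$ and $E$ into simplicial sets. For each $p$, the group $G$ acts freely on the set $E_p$ of $p$-simplices, with finite quotient $B_p$.

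Define a simplicial set $Z$ by
\[
Z_p=C(\mc,E_p),
\]
with faces and degeneracies taken pointwise. The maps that depend only on the first $k$ letters form a copy of the product $E^{2^k}$. So $Z$ is an increasing union of $(n-1)$-connected simplicial sets, and is $(n-1)$-connected.

Let $K$ act on $Z$ pointwise and let $V$ act by precomposition. This gives a simplicial action of $V(G)$. The action of $K$ on $Z_p$ is free, with quotient $C(\mc,B_p)$. Hence the $V(G)$-orbits in $Z_p$ correspond to the $V$-orbits in $C(\mc,B_p)$, and the projection $V(G)\to V$ identifies the corresponding stabilizers. By Lemma \ref{lem:orbits} there are fewer than $2^{|B_p|}$ orbits, and each stabilizer is a finite power of $V$, so is of type $F_\infty$. Now apply Theorem \ref{thm:crit} to the realization of $Z$.
\end{proof}

\begin{corollary}\label{cor:fin}
The group $V(G)$ is of type $F_n$ if and only if $G$ is. If $G$ is finitely generated, then $\iota_G$ is a quasi-isometric embedding.
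\end{corollary}

\begin{proof}
Let $\rho(\alpha)\in G$ be the second coordinate of $\alpha(000\cdots,1)$ under the action \eqref{eq:action}. Then $\rho\iota_G=\mathrm{id}_G$. Suppose that $V(G)$ has a finite symmetric generating set $\Sigma$, and let $L\subset G$ be the finite set of all values of functions $f$ with $fv\in\Sigma$ for some $v\in V$. By \eqref{eq:action},
\[
\rho(s\alpha)\in L\,\rho(\alpha)\qquad(s\in\Sigma,\ \alpha\in V(G)).
\]
As $\rho$ is onto and $\rho(1)=1$, the set $L$ generates $G$, and $\rho$ is Lipschitz for the right-invariant word metrics. The homomorphism $\iota_G$ is Lipschitz too, so it is a quasi-isometric embedding. By Theorem \ref{thm:fin} with $n=1$, this applies whenever $G$ is finitely generated. Theorem \ref{thm:alonso} gives the converse of Theorem \ref{thm:fin}.
\end{proof}

\section{Bounded cohomology of groups with commuting conjugates}\label{sec:cc}

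In this section we prove Theorem \ref{thm:cc}, with a bound on the primitives. For a bounded function $c$ of $q\geq0$ variables, write $\|c\|$ for its supremum norm, and put
\[
\delta c(g_0,\dots,g_q)=\sum_{i=0}^q(-1)^ic(g_0,\dots,\widehat{g_i},\dots,g_q).
\]
We call $c$ a \emph{cocycle} if $\delta c=0$. Invariance always refers to the diagonal left action. By definition, $\Gamma$ is boundedly acyclic if and only if the complex
\begin{equation}\label{eq:complex}
0\to\R\xrightarrow{\delta}\ell^\infty(\Gamma)^\Gamma\xrightarrow{\delta}\ell^\infty(\Gamma^2)^\Gamma\xrightarrow{\delta}\cdots
\end{equation}
is exact. Theorem \ref{thm:cc} is the case $H=\Gamma$ of the following.

\begin{proposition}\label{prop:cc}
Let $H\leq\Gamma$, where $H$ has commuting conjugates, and let $n\geq0$. Every $H$-invariant cocycle $c\in\ell^\infty(\Gamma^{n+1})$ has an $H$-invariant primitive of norm at most $(n+1)\|c\|$.
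\end{proposition}

\begin{proof}
Choosing coset representatives gives a map $r\colon\Gamma\to H$ with $r(hg)=hr(g)$ for $h\in H$.

\smallskip
\emph{Step 1: averaging changes $c$ by a controlled coboundary.} Let $\mu$ be a finitely supported probability measure on $H$, and let $z_0,\dots,z_n$ be independent with law $\mu$. Define
\begin{align*}
c_\mu(g_0,\dots,g_n)&=\E\,c\bigl(r(g_0)z_0,\dots,r(g_n)z_n\bigr),\\
b_\mu(g_0,\dots,g_{n-1})&=\sum_{i=0}^{n-1}(-1)^i\,\E\,c\bigl(r(g_0)z_0,\dots,r(g_i)z_i,g_i,\dots,g_{n-1}\bigr).
\end{align*}
Then $b_\mu$ is $H$-invariant and $\|b_\mu\|\leq n\|c\|$. Moreover
\[
c-c_\mu=\delta b_\mu .
\]
This is the expectation of the usual prism identity for the simplices $(r(g_i)z_i)_i$ and $(g_i)_i$. Here we use that deleting any one $z_i$ leaves $n$ independent variables of law $\mu$.

\smallskip
\emph{Step 2: some average is almost constant on a given set.} Let $F\subset H$ be finite and nonempty, and let $k\geq1$. There are $t_1,\dots,t_k\in H$ such that the subgroups $t_j^{-1}\langle F\rangle t_j$ commute pairwise. Indeed, given some such conjugates, we can double their number by applying the hypothesis to the subgroup they generate.

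Let $(y_{ij})$, for $0\leq i\leq n$ and $1\leq j\leq k$, be a matrix of independent uniformly random elements of $F$. Put
\[
y_i=\prod_{j=1}^k t_j^{-1}y_{ij}t_j,\qquad W=c(y_0,\dots,y_n),\qquad a=\E\,W.
\]
The random variable $W_j=\E[W\mid\text{column }j]-a$ is the orthogonal projection of $W$ onto the space of mean zero functions of column $j$. The columns are independent, so these $k$ spaces are mutually orthogonal. Bessel's inequality gives $\sum_j\E\,W_j^2\leq\|c\|^2$. Fix $j$ with $\E\,W_j^2\leq\|c\|^2/k$.

Since the factors of $y_i$ commute,
\[
t_jy_i=y_{ij}z_i,\qquad\text{where}\quad z_i=t_j\prod_{l\neq j}t_l^{-1}y_{il}t_l .
\]
The $z_i$ are independent, have a common law $\mu$, and do not involve column $j$. By invariance $W=c(y_{0j}z_0,\dots,y_{nj}z_n)$. Now let $\mathbf g=(g_0,\dots,g_n)\in r^{-1}(F)^{n+1}$. With probability $|F|^{-(n+1)}$, column $j$ equals $(r(g_0),\dots,r(g_n))$, and then $W_j=c_\mu(\mathbf g)-a$. Together with Step 1, this gives
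\begin{equation}\label{eq:estimate}
|c-\delta b_\mu-a|^2\leq\frac{|F|^{n+1}\|c\|^2}{k}\qquad\text{on }r^{-1}(F)^{n+1}.
\end{equation}

\smallskip
\emph{Step 3: passing to the limit.} Consider the pairs $(a,b)$, where $|a|\leq\|c\|$ and $b\in\ell^\infty(\Gamma^n)^H$ has norm at most $n\|c\|$. They form a compact set under pointwise convergence. Since $F$ and $k$ are arbitrary in \eqref{eq:estimate}, some pair satisfies $c=\delta b+a$ everywhere. So the constant function $a$ of $n+1$ variables is a cocycle. If $n$ is odd, this forces $a=0$. If $n$ is even, it is the coboundary of the constant function $a$ of $n$ variables. In both cases $c=\delta(b+a)$.
\end{proof}

\section{Bounded acyclicity of $V(G)$ and related groups}\label{sec:ba}

In this section we prove part (5), in a setting that includes the other groups from the introduction. Let $\Gamma$ act on $\mc$ by homeomorphisms, and faithfully on a set $Y$ with an equivariant surjection $Y\to\mc$. The phrase \emph{over $U$} means on the preimage of $U\subset\mc$ in $Y$.

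\begin{thm}\label{thm:ba}
The group $\Gamma$ is boundedly acyclic if the following two conditions hold.
\begin{enumerate}[label=(\alph*)]
\item (Extreme proximality.) For all clopen sets $U\neq\mc$ and $U'\neq\varnothing$, there is $\gamma\in\Gamma$ with $\gamma U\subset U'$.
\item (Swaps.) If $\gamma\in\Gamma$ and $U$ is clopen with $U\cap\gamma U=\varnothing$, then $\Gamma$ contains the permutation $\tau_{\gamma,U}$ of $Y$ that is $\gamma$ over $U$, is $\gamma^{-1}$ over $\gamma U$, and is the identity elsewhere.
\end{enumerate}
\end{thm}

Assume (a) and (b). For a finite set $S\subset\mc$, let $\Gamma_S$ be the group of elements that are the identity over some neighborhood of $S$. In particular $\Gamma_\varnothing=\Gamma$. Fix $o\in\mc$, and let $X=\Gamma/\Gamma_{\{o\}}$ be the set of \emph{germs}. The germ $x=\gamma\Gamma_{\{o\}}$ has a well-defined \emph{position} $\bar x=\gamma o$, and its stabilizer is $\Gamma_{\{\bar x\}}$. Hence the stabilizer of a tuple of germs is $\Gamma_S$, where $S$ is the set of their positions. By (a) the orbit of $o$ is dense, so infinitely many positions occur.

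\begin{lemma}\label{lem:germs}
Let $S\subset\mc$ be finite.
\begin{enumerate}
\item $\Gamma_S$ is transitive on the germs whose position is outside $S$.
\item If $S\neq\varnothing$, then $\Gamma_S$ has commuting conjugates.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x$ and $\gamma x$ be two such germs. Passing through a third germ if necessary, we may assume that their positions differ. Choose a clopen set $U\ni\bar x$ so small that $U$, $\gamma U$ and $S$ are pairwise disjoint. Then $\tau_{\gamma,U}\in\Gamma_S$. Also $\gamma^{-1}\tau_{\gamma,U}\in\Gamma_{\{\bar x\}}$, so $\tau_{\gamma,U}\,x=\gamma x$.

(2) A finitely generated subgroup $L\leq\Gamma_S$ is supported over a clopen set $U$ disjoint from $S$. The open set $\mc\setminus(U\cup S)$ is nonempty, so by (a) it contains some $\gamma U$. Then $\tau_{\gamma,U}\in\Gamma_S$ conjugates $L$ to a group supported over $\gamma U$, which commutes with $L$.
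\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ba}]
Consider the double complex
\[
A^{p,q}=\ell^\infty(X^p\times\Gamma^q)^\Gamma,\qquad p,q\geq0.
\]
Its horizontal differential $d$ is the coboundary in the variables $\mathbf x\in X^p$, and its vertical differential $\delta$ is the coboundary in the variables $\mathbf g\in\Gamma^q$. The column $p=0$ is the complex \eqref{eq:complex}.

\emph{Every row is exact.} Define $h\colon A^{p+1,q}\to A^{p,q}$ by
\[
(hc)(\mathbf x;\mathbf g)=c(x,\mathbf x;\mathbf g),
\]
where the extra germ $x$ is chosen as follows. If $q\geq1$, it is the germ of the first entry of $\mathbf g$. If $q=0$, it is any germ whose position differs from all positions in $\mathbf x$; by Lemma \ref{lem:germs}(1) and the invariance of $c$, the choice does not matter. In both cases $hc$ is bounded and invariant, and a valid choice for $\mathbf x$ remains valid when an entry of $\mathbf x$ is deleted. Hence $hd+dh=\mathrm{id}$, where $h=0$ on $A^{0,q}$.

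\emph{Every column with $p\geq1$ is exact.} Clearly $\delta$ is injective on $A^{p,0}$. Let $q\geq1$, and let $c\in A^{p,q}$ satisfy $\delta c=0$. Pick one tuple $\mathbf x$ from each $\Gamma$-orbit in $X^p$. Its stabilizer has commuting conjugates by Lemma \ref{lem:germs}(2). By Proposition \ref{prop:cc}, the cocycle $c(\mathbf x;\cdot)$ has a primitive $b_{\mathbf x}$ that is invariant under this stabilizer and has norm at most $q\|c\|$. Then $b(\gamma\mathbf x;\gamma\mathbf g)=b_{\mathbf x}(\mathbf g)$ defines $b\in A^{p,q-1}$ with $\delta b=c$.

The double complex lies in the first quadrant. So the total complex is exact by the first claim, and its subcomplex formed by the columns $p\geq1$ is exact by the second. The quotient, which is \eqref{eq:complex}, is therefore exact.
\end{proof}

\begin{corollary}\label{cor:VG}
For every group $G$, the group $V(G)$ is boundedly acyclic.
\end{corollary}

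\begin{proof}
Take $Y=\mc\times G$ with the action \eqref{eq:action}. By Lemma \ref{lem:orbits}, $V$ is transitive on the nonempty proper clopen sets, which gives (a). The elements of $V(G)$ are exactly the permutations of $Y$ of the form $(u_iw,g)\mapsto(u_i'w,g_ig)$, for two partitions of $\mc$ into cones $u_i\mc$ and $u_i'\mc$ and elements $g_i\in G$. If $\gamma$ has this form, then so does $\tau_{\gamma,U}$, which gives (b).
\end{proof}

This completes the proof of Theorem \ref{thm:main}. For the definitions of the groups in the next corollary, see \cite[Sections 1.2 and 6]{WWZZ} and \cite{BZ22}.

\begin{corollary}\label{cor:others}
The following groups are boundedly acyclic:
\begin{enumerate}
\item topological full groups acting extremely proximally on the Cantor set;
\item the twisted Brin--Thompson groups $SV_G$, for $G$ acting faithfully on a nonempty countable set $S$;
\item the groups $V_\phi(G)$, for every wreath recursion $\phi\colon G\to G\wr\mathrm S_2$.
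\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take $Y=\mc$. Swaps agree locally with group elements, so (b) holds.

(2) The group $SV_G$ is a topological full group on the Cantor set $\mc^S$. Any two nonempty clopen sets can be cut into the same number of dyadic bricks, by halving bricks as needed. So $SV_G$ is transitive on the nonempty proper clopen sets, and (1) applies.

(3) Condition (a) holds because $V\leq V_\phi(G)$. Elements of $V_\phi(G)$ are represented by matrices, in which a column $(u,g,u')$ carries $u\mc$ to $u'\mc$ with label $g$. Let $Y$ be the quotient of $V_\phi(G)\times\mc$ that identifies $(\alpha,w)$ with $(\beta,w)$ when $\alpha$ and $\beta$ have representatives sharing a column $(u,g,u')$ with $w\in u\mc$. Map $(\alpha,w)$ to $\alpha w\in\mc$, and let the group act on $Y$ by postcomposition. If $\alpha$ acts trivially, then by compactness it has a representative with all columns of the form $(u,1,u)$. So the action is faithful. To obtain $\tau_{\gamma,U}$, expand a matrix for $\gamma$ until $U$ is a union of domain cones. Keep the columns $(u,g,u')$ with $u\mc\subset U$, add their inverses $(u',g^{-1},u)$, and complete the matrix with columns of the form $(u,1,u)$.
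\end{proof}

\appendix
\section{Brown's theorem}

We recall why $V$ is of type $F_\infty$. The argument is essentially that of \cite[Section 4]{Br87}.

A \emph{basis} is a finite set of charts whose images partition $\mc$. To \emph{split} a chart $e$ is to replace it by $w\mapsto e(0w)$ and $w\mapsto e(1w)$. Let $P$ be the poset of bases, where $x\leq y$ if $y$ arises from $x$ by successive splittings. Every basis lies below $\{w\mapsto uw: |u|=N\}$ for all large $N$. So $P$ is directed, hence contractible. The group $V$ acts transitively on the bases of each size, with finite stabilizers. Hence it acts cocompactly on the subposet $P_m$ of bases of size at most $m$. One obtains $P_m$ from $P_{m-1}$ by coning off $P_{<y}$ for each basis $y$ of size $m$. If the connectivity of $P_{<y}$ tends to infinity with $m$, then so does that of $P_m$, and Theorem \ref{thm:crit} finishes the proof.

An element below $y$ amounts to an unordered forest of planar binary trees with leaf set $y$. For each ordered pair $(a,b)$ of distinct elements of $y$, consider the forests in which $a$ and $b$ are the left and right leaves of a caret. These downward closed subposets cover $P_{<y}$. A family of them intersects exactly when the pairs are disjoint, and then the intersection has a largest element. By the nerve lemma, $P_{<y}$ is homotopy equivalent to the complex $M_m$ whose simplices are the sets of disjoint ordered pairs of distinct elements of $\{1,\dots,m\}$.

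Build $M_m$ from the star of $(1,2)$ by adding first the other pairs containing $1$, and then the remaining pairs containing $2$. Each new vertex is attached along a copy of $M_{m-2}$ or $M_{m-3}$. Since $M_m\neq\varnothing$ for $m\geq2$, induction shows that $M_m$ is $k$-connected for $m\geq3k+5$. \qed

\end{document}
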